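\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ds}{/\!/}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
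\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Non-Generic $\GL_n\rtimes\la\sigma\ra$-Character Varieties]{E-Polynomials and Intersection Cohomology of Non-Generic $\GL_n\rtimes\la\sigma\ra$-Character Varieties: Unbranched Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An unbranched double covering of a compact Riemann surface gives rise to character varieties with structure group $\GL_n\rtimes\la\sigma\ra$. Shu computed their E-polynomials when the local monodromies are semi-simple and strongly generic. We remove both assumptions. For arbitrary closures of conjugacy classes, and also for surfaces without punctures, we compute the E-polynomial of the character variety and that of its intersection cohomology. Outside two elementary cases in genus one, the latter is a coefficient of Shu's series multiplied by an explicit plethystic exponential, and it is palindromic.
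\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}\hfill

The E-polynomials of generic $\GL_n$-character varieties were found by Hausel, Letellier and Rodriguez-Villegas \cite{HRV,HLR}, who counted points with the character table of $\GL_n(q)$. Letellier \cite{Let} treated generic closures of conjugacy classes, using intersection cohomology. Shu carried the method over to the disconnected group $\GL_n\rtimes\la\sigma\ra$, for branched coverings in \cite{Shu1} and for unbranched coverings in \cite{Shu}.

Without genericity, the character table counts the points of a stack, and this count is no longer a simple multiple of that of the variety. For $\GL_n$, the non-generic stacks were studied by Scognamiglio \cite{Sco}. Singular varieties of small rank were studied in \cite{MM,BH,Mau}, and Davison, Hennecart and Schlegel Mejia \cite{DHS} related the intersection cohomology of the variety to the homology of the stack. Our purpose is to extend the main theorem of \cite{Shu} to all conjugacy classes.

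\subsection{$\GL_n\la\sigma\ra$-Character Varieties}\hfill

Fix $g\ge1$, $k\ge0$ and any tuple $\cC=(C_j)_{1\le j\le k}$ of conjugacy classes of $\GL_n(\mathbb C)$. Let $\sigma(A)=A^{-t}$. The character variety of an unbranched double covering of a surface of genus $g$ with $k$ punctures is
\begin{equation}\label{eq-Ch}
\Ch_{\bar\cC}:=\Big\{(A_i,B_i)_i(X_j)_j\in\GL_n^{2g}\times\prod_j\bar C_j\ \Big|\ A_1\sigma(B_1)A_1^{-1}B_1^{-1}\prod_{i=2}^g[A_i,B_i]\prod_jX_j=1\Big\}\ds\GL_n .
\end{equation}
The group acts on $A_1$ by $\sigma$-twisted conjugation and on the other matrices by conjugation. Another choice of exterior involution only multiplies $A_1$ by a constant matrix. Put
$$E(X;q)=\sum_{i,r}(-1)^i\dim\mathrm{Gr}^W_rH^i_c(X)\,q^{r/2},$$
and define $IE(X;q)$ in the same way from intersection cohomology with compact support.

\subsection{The Generating Series}\hfill

List the roots $\xi_{j,1},\ldots,\xi_{j,l_j}$ of the minimal polynomial of $C_j$, with multiplicity, so that equal roots are adjacent. Let $\Gamma$ be the monoid of tuples $d=(n,(d_{j,i})_{0<i<l_j})$ of non-negative integers. Put $d_{j,0}=n$, $d_{j,l_j}=0$, $\mu_{j,i}=d_{j,i-1}-d_{j,i}$, and
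$$x^d=x_0^n\prod_{j,i}x_{j,i}^{\mu_{j,i}},\qquad \xi^d=\prod_{j,i}\xi_{j,i}^{\mu_{j,i}},\qquad \la d,d'\ra=(2g-2+k)nn'-\sum_{j,i}\mu_{j,i}\mu'_{j,i}.$$
The vector $d=d(\cC)$ has $d_{j,i}=\mathrm{rk}\prod_{i'\le i}(X-\xi_{j,i'})$ for $X\in C_j$. It satisfies $\la d,d\ra=(2g-2)n^2+\sum_j\dim C_j$. For semi-simple classes, the $\mu_{j,i}$ are the multiplicities of the eigenvalues.

We use formal series over $\mathbb Q(q)$ in the monomials $x^d$ or $x^dy^{d'}$. Let $\psi_r$ raise $q$ and all variables to the $r$-th power. Put $\Exp f=\exp\sum_{r\ge1}\psi_rf/r$ and $\Exp_of=\exp\sum_{r\text{ odd}}\psi_rf/r$, with inverses $\Log$ and $\Log_o$. For a partition $\lambda$, let $H_\lambda(q)=\prod(1-q^h)$ be the product over its hook lengths, let $n(\lambda)=\sum(i-1)\lambda_i$, and put
$$\omega_\lambda(x)=(q^{1-g}x_0)^{|\lambda|}\big(q^{-n(\lambda)}H_\lambda(q)\big)^{2g-2+k}\prod_js_\lambda\Big[\frac{x_{j,1}+\cdots+x_{j,l_j}}{1-q}\Big],$$
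$$\Omega_\bullet(x)=\sum_\lambda\omega_\lambda(x),\qquad\Omega_\ast(x,y)=\sum_\lambda\omega_\lambda(x)\omega_\lambda(y),\qquad K=\frac{\Omega_\bullet(x)^2}{\Omega_\ast(x,x)}.$$
The main theorem of \cite{Shu} says that $E(\Ch_{\bar\cC};q)=q^{\la d,d\ra/2}[x^d]K$ if $k>0$ and $\cC$ is semi-simple and strongly generic. Here $[x^d]$ denotes a coefficient.

We need three more series:
$$\Lambda=\Log_oK,\qquad J(x,y)=\sum_{\xi^{d}=\xi^{d'}}x^dy^{d'}\cdot[x^dy^{d'}]\Log\Omega_\ast,\qquad\Delta(x)=\sum_j\sum_{\substack{i<i'\\\xi_{j,i}=\xi_{j,i'}}}\frac{x_{j,i'}}{x_{j,i}}.$$

\subsection{Main Theorems}\hfill

Call $\cC$ \emph{exceptional} if $g=1$, each $C_j$ has only one eigenvalue, and $\sum_j\dim C_j\le2$.

\begin{Thm}\label{thm-IE}
Let $\cC$ be any tuple that is not exceptional, and let $d=d(\cC)$. Then $\Ch_{\bar\cC}$ has pure dimension $\la d,d\ra$, and
$$IE(\Ch_{\bar\cC};q)=q^{\la d,d\ra/2}\,[x^d]\ K\cdot\Exp\Big(\frac{q+q^{-1}}4\,\psi_2\Lambda-\frac{q-2+q^{-1}}2\,J(x,x)-\Delta\Big).$$
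\end{Thm}

Replacing $q$ by $q^{-1}$ in $\omega_\lambda$ transposes $\lambda$. So the curious Poincar\'e duality of \cite[Theorem 1.6]{Shu} persists.

\begin{Cor}
If $\cC$ is not exceptional, then $IE(\Ch_{\bar\cC};q)=q^{\la d,d\ra}IE(\Ch_{\bar\cC};q^{-1})$.
\end{Cor}

The ordinary E-polynomial requires one more operation, modelled on Hua's formula \cite{Hua}. For $f=\sum f(d)x^d$ with $f(0)=1$, put
\begin{equation}\label{eq-H}
\cH_qf=\sum_{d_1\ge d_2\ge\cdots}\ \prod_{s\ge1}q^{-\la d_s,d_s\ra/2}f(d_s-d_{s+1})\,x^{d_s},
\end{equation}
summed over the decreasing sequences in $\Gamma$ that are eventually zero. For series in $x$ and $y$ we use $\Gamma^2$, with the sum of the two forms. The coefficient of $x^d$ in $\cH_qf$ is $q^{-\la d,d\ra/2}f(d)$ plus a polynomial in the $f(d')$ with $d'<d$. Hence $\cH_q$ is inverted by successive substitution. Define
\begin{align*}
L&=(q-1)J+\tfrac q{q-1}\big(\Delta(x)+\Delta(y)\big),\\
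\Phi&=\cH_q^{-1}\Exp(-L),\\
\Upsilon&=\cH_{q^2}^{-1}\Big(\Exp_o\big(\tfrac{q+1}2\Lambda(q^2;x)\big)\Exp\big(-\tfrac12L(q^2;x,x)\big)\Big),\\
\Theta&=\cH_q^{-1}\Big(K\Exp\big(\tfrac{q-1}4\psi_2\Lambda-\tfrac12L(q;x,x)\big)\Big),\\
W&=\Log_o\big(\Upsilon\cdot\Phi(q^2;x,x)^{-1/2}\big).
\end{align*}

\begin{Thm}\label{thm-E}
For every $g\ge1$, $k\ge0$ and $\cC$, with $d=d(\cC)$, we have
$$E(\Ch_{\bar\cC};q)=[x^d]\ \Theta\cdot\Exp\Big(\frac q2\big(W(q;x^2)-\Log\Phi(q;x,x)\big)\Big).$$
\end{Thm}

The exceptional varieties are rational homology manifolds (\S\ref{ss-exc}), so Theorem \ref{thm-E} gives $IE$ for them. Thus both polynomials are determined in all cases. We do not address the conjecture of \cite{Shu} on the mixed Hodge polynomial.

Suppose that $\cC$ is semi-simple and generic in the sense of \cite{Shu}. Then $\Delta=0$, no monomial of $J(x,x)$ divides $x^d$, and some $C_j$ is regular, so that no $x^{2d'}\neq1$ divides $x^d$. Both theorems then reduce to Shu's formula, and strong genericity is not needed.

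\subsection*{Organisation of the Article}\hfill

Sections \ref{sec-pre} and \ref{sec-mod} collect preliminaries and describe the points of $\Ch_{\bar\cC}$ as self-dual modules. The proofs have three ingredients.
\begin{itemize}
\item[(1)] A count of self-dual extensions (Section \ref{sec-ext}). These have a quadratic obstruction, which produces Gauss sums. We find their signs by cutting the surface, as in Novikov additivity.
\item[(2)] An inversion formula that recovers the semi-simple self-dual modules from the stack (Section \ref{sec-inv}). M\"obius inversion was used for free groups in \cite{MR}, and self-dual extensions in hereditary categories were counted by Young \cite{You}. The appearance of Hua's series at $q^{-1}$ goes back to the work of Bozec, Schiffmann and Vasserot on preprojective algebras \cite{BSV}. Our iteration was suggested by the cancellations of Olsson and Uno \cite{OU}. Combined with the character table, it gives Theorem \ref{thm-E} in Section \ref{sec-E}.
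\item[(3)] The characterisation of the intersection complex by self-duality and a degree bound, as in \cite{KL} (Section \ref{sec-IC}). The shape of our candidate was suggested by \cite{DHS} and by cohomological integrality \cite{BDIKP}, although we use neither result.
\end{itemize}
Section \ref{sec-ex} compares the formulas with known results in rank two.

\section{Preliminaries}\label{sec-pre}

\subsection{Characters of finite general linear groups}\label{ss-char}\hfill

Let $G=\GL_n(Q)$ and $(f,f')=|G|^{-1}\sum_Xf(X)f'(X)$. We use the following facts from \cite[Chapter IV]{Mac}, normalised so that a one-row partition labels the trivial character. An irreducible character $\chi$ is given by partitions $\lambda(O)$ with $\sum_O|O||\lambda(O)|=n$, where $O$ is the Frobenius orbit of a character $\eta_O$ of $\FF_{Q^{|O|}}^\ast$. The map $\chi\mapsto\bigotimes_Os_{\lambda(O)}$ turns parabolic induction into multiplication. A scalar $\xi$ acts by $\prod_O\eta_O(\xi)^{|\lambda(O)|}$, and
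\begin{equation}\label{eq-deg}
|G|/\chi(1)=Q^{\binom n2}\prod_O(-1)^{|\lambda(O)|}Q^{-|O|n(\lambda(O))}H_{\lambda(O)}(Q^{|O|}).
\end{equation}

Let $\sigma$ be any involution of $G$, and let $f_j$ be class functions. By \cite[Proposition 2.3.1]{Shu}, the sum of $|G|^{-1}\prod_jf_j(X_j)$ over the solutions in $G$ of the equation in (\ref{eq-Ch}) is
\begin{equation}\label{eq-Frob}
\sum_{\chi\circ\sigma=\chi}\big(|G|/\chi(1)\big)^{2g-2+k}\prod_j(f_j,\chi).
\end{equation}

\subsection{Classical groups}\hfill

Put $(u)_r=\prod_{i=1}^r(1-u^i)$ and
$$\cE(X;u)=\sum_r\frac{X^r}{(u)_r}=\exp\sum_{s\ge1}\frac{X^s}{s(1-u^s)}.$$
We consider four types of groups. In the orthogonal case, sums over $m$ run over all isometry classes of forms.
$$\begin{array}{l|l|l|l}
\text{type}&H_m&\mob_m&\mathcal P(X;u)\\\hline
\text{linear}&\GL_m(u)&u^{m(m-1)}&\cE(X;u)\\
\text{unitary}&\mathrm U_m(u)&(-1)^mu^{m(m-1)}&\cE(X;-u)\\
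\text{symplectic}&\mathrm{Sp}_m(u),\ m\text{ even}&u^{m(m-1)/2}&\cE(X^2;u^2)\\
\text{orthogonal}&\mathrm O_m(u)&(-1)^mu^{m(m-1)/2}&(1+X)\cE(X^2;u^2)
\end{array}$$

\begin{Lem}\label{lem-groups}
For odd $u$, we have
$$\sum_m\frac{\mob_mX^m}{|H_m|}=\mathcal P(X;u)^{-1},\qquad\sum_m\frac{u^{\dim H_m}X^m}{|H_m|}=\mathcal P(X;u^{-1}).$$
Inserting $u^{-\mathrm{rk}H_m}$ in the second sum divides the first argument of $\cE$ by $u$.
\end{Lem}
\begin{proof}
For fixed $m$, the order formulas give $\sum u^{\dim H_m}/|H_m|=1/(y)_{\mathrm{rk}H_m}$, with $y=u^{-1},-u^{-1},u^{-2},u^{-2}$ respectively. Now use $\cE(X/u;u^{-1})=\cE(X;u)^{-1}$ and $\cE(uX;u)=(1-X)\cE(X;u)$.
\end{proof}

\subsection{Counting functions}\label{ss-count}\hfill

Let $\cS$ be a set with a permutation $F$ having finite orbits, a commuting involution $D$, and an $F$-invariant sign on $\cS^D$. For a symbol $w=F^rD^e$, with $r\ge1$ and $e\in\mathbb Z/2$, put $q_w=q^r$ and $\eps_w=(-1)^e$.

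Let $\tilde\cA$ be the ring of families $f=(f_w)$ of series $f_w=\sum f_w(m)t^m$, where $m$ runs over $\NN[\cS]^w$. Define $\cA$ similarly, using only $w=F^r$ and $D$-invariant $m$. In both rings, put
$$(\Exp f)_w=\exp\sum_{s\ge1}\frac1s\sum_mf_{w^s}(m)\,t^{m+wm+\cdots+w^{s-1}m}.$$
Let $h(t^m)=t^{m+Dm}$. For $f\in\tilde\cA$, define $[f]\in\cA$ by $[f]_w=\frac12h(f_w+f_{wD})$. Thus $h(f)=[(1+\eps)f]$. Let $\mathbf S\in\tilde\cA$ be the characteristic function of $\cS$. Let $\Pi^\pm\in\cA$ be that of the sums of distinct elements of $\cS^D$ of sign $\pm$.

We attach a type and a parameter $u$ to each orbit $o\subset\cS$, and put $X=\prod_{S\in o}t^S$.
\begin{itemize}
\item In $\tilde\cA$ we use $w$-orbits, with $u=q_w^{|o|}$. The type is unitary if $\eps_w^{|o|}=-1$, and linear otherwise.
\item In $\cA$ we use $\la w,D\ra$-orbits. If $D$ acts freely on $o$, then $u=q_w^{|o|/2}$, and the type is linear or unitary according as $o$ consists of two $w$-orbits or one. Otherwise $u=q_w^{|o|}$. Relative to a chosen sign, the type is then orthogonal if $o$ has that sign, and symplectic if not.
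\end{itemize}
Let $c=c(q,\eps)$ be a scalar. Counting the fixed points in $o$ shows that $o$ contributes to $\log\Exp(c\mathbf S)_w$, or to $\log\Exp[c\mathbf S]_w$, the series
\begin{equation}\label{eq-orbit}
\sum_sc(u^s,1)\frac{X^s}s,\qquad\sum_sc(u^s,(-1)^s)\frac{X^s}s,\qquad\sum_s\frac{c(u^s,1)+c(u^s,-1)}2\,\frac{X^{2s}}s
\end{equation}
in the linear case, the unitary case and the last two cases respectively. In particular, the components of
$$\mathbf\Phi:=\Exp\frac{\mathbf S}{1-\eps q}\in\tilde\cA,\qquad\mathbf\Theta^\pm:=\Pi^\pm\Exp\Big[\frac{\mathbf S}{1-\eps q}\Big]\in\cA$$
are the products $\prod_o\mathcal P(X;u)$.

\section{$\GL_n\la\sigma\ra$-Character Varieties and Self-Dual Modules}\label{sec-mod}

\subsection{Modules}\hfill

Let $\Bbbk$ be a field of characteristic not 2 containing the $\xi_{j,i}$. Following \cite{CBS}, we attach a chain of vector spaces to each puncture. A \emph{premodule} consists of
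\begin{itemize}
\item finite-dimensional $\mathbb Z/2$-graded spaces $V=V_{j,0}$ and $V_{j,i}$, with $V_{j,l_j}=0$;
\item automorphisms $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ of $V$, of which $\alpha_1$ is odd and the others are even;
\item even maps $a_{j,i}:V_{j,i}\to V_{j,i-1}$ and $b_{j,i}:V_{j,i-1}\to V_{j,i}$ such that $Y_{j,0}:=\xi_{j,1}+a_{j,1}b_{j,1}$ is invertible.
\end{itemize}
Let $\gamma_j$ be $Y_{j,0}$ on $V^0$ and $Y_{j,0}^{-1}$ on $V^1$. Put $Y_{j,i}=\xi_{j,i}+b_{j,i}a_{j,i}$ for $i>0$. The \emph{defect} of the premodule is the family
$$\prod_i[\alpha_i,\beta_i]\prod_j\gamma_j-1,\qquad Y_{j,i}-\xi_{j,i+1}-a_{j,i+1}b_{j,i+1}\quad(0<i<l_j).$$
A \emph{module} is a premodule with zero defect. Then $V$ is a local system on the double covering, the maps $a$ and $b$ intertwine the $Y_{j,i}$, and the eigenvalues of $Y_{j,i}$ are among $\xi_{j,i+1},\ldots,\xi_{j,l_j}$.

Modules and even morphisms form an abelian category. Write $(M^0,M^1)\in\Gamma^2$ for the even and odd dimension vectors of $M$, and put $\la M,N\ra=\la M^0,N^0\ra+\la M^1,N^1\ra$. Call $d\in\Gamma$ \emph{dominant} if all $\mu_{j,i}\ge0$, and $\mu_{j,i}\ge\mu_{j,i+1}$ whenever $\xi_{j,i}=\xi_{j,i+1}$.

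\begin{Lem}\label{lem-simple}
Let $S$ be a simple module. If $V\ne0$, then $V_{j,i}\cong\mathrm{Im}\prod_{i'\le i}(Y_{j,0}-\xi_{j,i'})$, so that $S^0$ and $S^1$ are dominant. If $V=0$, then $S$ is a line at a vertex $(j,i)$ with $\xi_{j,i}=\xi_{j,i+1}$.
\end{Lem}
In the second case we call $S$ \emph{torsion}.
\begin{proof}
The images of the maps $b_{j,i}\cdots b_{j,1}$ form a submodule, and so do the kernels of the maps $a_{j,1}\cdots a_{j,i}$. So if $V\ne0$, each $b$ is surjective and each $a$ is injective, which gives the first claim. If $V=0$, then $S$ lies on one chain. At its first non-zero space we have $Y_{j,i}=\xi_{j,i}$, and this eigenvalue must occur again in the list. Hence $\xi_{j,i}=\xi_{j,i+1}$, and the first argument gives $V_{j,i+1}=0$.
\end{proof}

\subsection{Forms}\hfill

Fix an involution of $\Bbbk$, possibly trivial, that fixes the $\xi_{j,i}$. The dual premodule $M^\ast$ consists of the conjugate dual spaces with the parities exchanged. The $\alpha_i,\beta_i$ act contragrediently, and $(a,b)$ becomes $(b^\ast,a^\ast)$. A \emph{symmetric} or \emph{skew form} is a morphism $\theta:M\to M^\ast$ with $\theta^\ast=\theta$ or $\theta^\ast=-\theta$. A \emph{self-dual module} is a module with a non-degenerate symmetric form, and its automorphisms are the isometries. We call it \emph{hermitian} if the involution is not trivial.

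A self-dual premodule is freely determined by its maps with even target. So self-dual modules with $M^0=d$ form the quotient groupoid $\Rep_d/G_d$, where $G_d=\GL_n\times\prod\GL_{d_{j,i}}$, and $\Rep_d$ is defined by the equation in (\ref{eq-Ch}), with $X_j=Y_{j,0}$, together with the relations along the chains. In the hermitian case, $\sigma(A)=\bar A^{-t}$.

For the trivial involution, put $\Ch_d=\Rep_d\ds G_d$. If $d=d(\cC)$, the quotient of the $j$-th chain over $\mathbb C$ is $\bar C_j$ (Kraft and Procesi; see \cite[Lemma 9.1]{CB}). Therefore $\Ch_d=\Ch_{\bar\cC}$.

Let $\cS$ be the set of simple modules over $\bar\Bbbk$, and let $D$ be the linear duality. An element of $\cS^D$ carries a form that is unique up to a scalar. We give it the sign $+$ or $-$ according as this form is symmetric or skew.

\begin{Lem}\label{lem-points}
The geometric points of $\bigsqcup_d\Ch_d$ are the elements of $\NN[\cS]^D$ in which skew simple modules have even multiplicity. There is a Galois-equivariant bijection between symmetric and skew simple modules that preserves dimension vectors.
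\end{Lem}
\begin{proof}
Limits under cocharacters of $G_d$ are the graded modules of self-dual filtrations. A maximal chain of isotropic submodules has semi-simple graded module, since in its middle term every submodule splits off. A semi-simple module carries at most one non-degenerate symmetric form up to isomorphism, and carries one exactly under the stated condition. The first claim now follows from the Hilbert--Mumford criterion. For the second, let $\pi$ be the parity operator, and replace $\alpha_1$ by $\alpha_1\pi$ and $\theta$ by $\theta\pi$.
\end{proof}

\subsection{The $\cR$-model}\label{ss-R}\hfill

Fix $d=d(\cC)$. Let $\cR\subset\mathbb C$ be generated by $1/2$, the $\xi_{j,i}^{\pm1/2}$, and the inverses of the non-zero numbers among $\xi_{j,i}-\xi_{j,i'}$ and $\xi^{d'}-\xi^{d''}$, with $d'+d''\le d$. By \cite{Ses}, $\Ch_d$ has a model over $\cR$ whose geometric points are the closed orbits.

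From now on we fix a homomorphism $\cR\to\FF_q$, and $\cS$ is taken over $\bar\FF_q$, with Frobenius $F$. Each $\xi_{j,i}$ is a square in $\FF_q$. The series $J$ and $\Delta$ are unchanged in all degrees that affect the coefficient of $x^d$.

\section{Three Lemmas on Extensions}\label{sec-ext}

In this section and the next, $\Bbbk$ is $\FF_q$ with the trivial involution, or $\FF_{q^2}$ with the non-trivial one. We put $Q=|\Bbbk|$ and fix a non-trivial additive character $\Psi$ of $\FF_q$.

\subsection{Duality}\hfill

For modules $N$ and $A$, let $C^0(N,A)=C^2(N,A)$ be the space of families of even linear maps $N\to A$. Let $C^1(N,A)$ be the space of off-diagonal blocks $e$ of triangular premodule structures on $A\oplus N$. Change of splitting and the defect define a complex $C^0\to C^1\xrightarrow{\partial}C^2$, with $H^0=\Hom(N,A)$ and $H^1=\Ext^1(N,A)$. A direct count gives $\dim C^1-2\dim C^0=\la N,A\ra$. Pair $\theta\in C^0(A,N)$ with $c\in C^2(N,A)$ by
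$$\Tr(\theta,c)=\tr(\theta_0c_0)-\sum_{j,\,i>0}\str(Y_{j,i}^{-1}\theta_{j,i}c_{j,i}),$$
where $\str$ is the supertrace. The next lemma is a form of \cite[Theorem 1.6]{CBS}.

\begin{Lem}\label{lem-CY}
The annihilator of $\mathrm{Im}\,\partial$ is $\Hom(A,N)$. Consequently,
$$|\Ext^1(N,A)|=Q^{\la N,A\ra}|\Hom(N,A)|\,|\Hom(A,N)|.$$
\end{Lem}
\begin{proof}
Write the relator as $r_1\cdots r_{g+k}$, each factor being a commutator or a $\gamma_j$, and write $\delta$ for off-diagonal blocks. The first term of $\Tr(\theta,\partial e)$ is $\sum_s\tr(\theta^{(s)}\delta(r_s)r_s^{-1})$, where $\theta^{(1)}=\theta_0$ and $\theta^{(s+1)}=r_s^{-1}\theta^{(s)}r_s$. Different factors involve independent variables.

Let $r_s=[\alpha,\beta]$ and $\beta'=\alpha\beta\alpha^{-1}$. The coefficients of $\delta\alpha$ and $\delta\beta$ vanish exactly when $\theta^{(s)}$ commutes with $\beta'$ and $\beta'\alpha\beta'^{-1}$, that is, with $\alpha$ and $\beta$.

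Let $r_s=\gamma_j$, and omit $j$. Put $\eta_i=Y_i^{-1}\theta_i$ for $i>0$. Let $\eta_0$ be $Y_0^{-1}\theta^{(s)}$ on the even part and $\theta^{(s)}Y_0^{-1}$ on the odd part. The whole chain contributes
$$\sum_{i>0}\big(\str(\eta_{i-1}\delta(a_ib_i))-\str(\eta_i\delta(b_ia_i))\big).$$
This vanishes identically exactly when $(\eta_i)$ commutes with $a$ and $b$. Since $Y$ is expressed in $a$ and $b$, it is equivalent that $(\theta^{(s)},\theta_1,\ldots)$ commutes with them. In both cases $\theta^{(s+1)}=\theta^{(s)}$ follows, and we conclude by induction on $s$.
\end{proof}

\subsection{A Gauss sum}\hfill

Let $N$ be self-dual. A cocycle $e'\in Z^1(N,A)$ has a dual $e'^\ast\in Z^1(A^\ast,N)$. Consider the triangular premodule $A\oplus N\oplus A^\ast$ with blocks $e\in Z^1(N,A)$, $e'^\ast$, and corner $f\in C^1(A^\ast,A)$. Its defect has the form $\partial f+e\cup e'^\ast\in C^2(A^\ast,A)$, with $\cup$ bilinear.

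Passing to the dual premodule acts on this defect by the involution $\iota c=(-c_0^\ast,(c_{j,i}^\ast))$. Duality exchanges parities, so for every morphism $\theta:A\to A^\ast$ we have
\begin{equation}\label{eq-iota}
\Tr(\theta^\ast,\iota c)=-\overline{\Tr(\theta,c)}.
\end{equation}

\begin{Lem}\label{lem-Gauss}
Let $\theta$ be a non-degenerate skew form on a module $B$. Then $H_\theta(e,e')=\Tr(\theta,e\cup e'^\ast)$ is a non-degenerate symmetric or hermitian form on $\Ext^1(N,B)$, and it is hyperbolic. In particular,
$$\sum_{e\in\Ext^1(N,B)}\Psi(H_\theta(e,e))=|\Ext^1(N,B)|^{1/2}=Q^{\la N,B\ra/2}|\Hom(N,B)|.$$
\end{Lem}
\begin{proof}
Dualising gives $\iota(e\cup e'^\ast)\equiv e'\cup e^\ast$ modulo $\mathrm{Im}\,\partial$. So $H_\theta$ is symmetric or hermitian, by (\ref{eq-iota}).

Let $E$ be the extension defined by $e$. Then $H_\theta(e,-)=0$ if and only if $\Tr(\theta,-)$ kills the intersection of $C^2(B^\ast,B)$ with $\partial C^1(B^\ast,E)$. By Lemma \ref{lem-CY}, this means that the isomorphism $\theta$ extends to a morphism $E\to B^\ast$, that is, that $E$ splits. So $H_\theta$ is well defined and non-degenerate on $\Ext^1(N,B)$.

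Let $U$ be the subspace of classes represented by cocycles with $e(\beta_1)=0$. We claim that $U^\perp\subset U$. Put $\beta'=\alpha_1\beta_1\alpha_1^{-1}$, and let $v:B^\ast\to N$ be an even map between the spaces $V$ that commutes with $\beta'$. Replacing $\alpha_1$ by $(1+v)\alpha_1$ on $N\oplus B^\ast$ defines a cocycle $e'^\ast$ with $e'\in U$. The same replacement on $E\oplus B^\ast$ turns the relator into
$$(1+v)\beta'(1-v)\beta'^{-1}=1-e(\beta')v\beta'^{-1}.$$
So if $e\in U^\perp$, then $e(\beta')$ is orthogonal under the trace to every even $\beta'$-equivariant map $B\to N$. Thus $E$ splits over $\beta'$, hence over $\beta_1$. This proves the claim.

Now take a cocycle with $e(\beta_1)=0$, and write the operator $\alpha_1$ of $E$ as $(1+v)\alpha_1$, with $v:N\to B$ even. The relator becomes $(1+v)\beta'(1-v)\beta_1^{-1}\cdots$, in which every factor is even. So the equations separate by parity, and $e=e^0+e^1$, where $e^i$ is a cocycle with values in the part of $B$ of parity $i$. The dual of $e^i$ enters only the equations of parity $1-i$, whence $H_\theta(e^i,e^i)=0$. The non-degenerate space $U/U^\perp$ is therefore a sum of two isotropic subspaces. It is hyperbolic, and so is $\Ext^1(N,B)$.

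The last equality follows from Lemma \ref{lem-CY} and $|\Hom(N,B)|=|\Hom(B,N)|$.
\end{proof}

\subsection{Self-dual extensions}\hfill

\begin{Lem}\label{lem-ext}
Let $A$ be semi-simple and $N$ self-dual. For a self-dual module $M$, let $n_M$ be the number of isotropic embeddings $A\to M$ with $A^\perp/A\cong N$. Then
$$\sum_M\frac{n_M}{|\Aut M|}=\frac{Q^{\la A,A^\ast\ra/2+\la N,A\ra}}{|\Aut N|}\sum_\theta Q^{-\la N,A/\ker\theta\ra/2}\,|\Hom(\ker\theta,N)|,$$
where $\theta$ runs over all skew forms on $A$.
\end{Lem}
\begin{proof}
Let $C^i_+$ be the part of $C^i(A^\ast,A)$ fixed by duality. It has order $|C^i(A^\ast,A)|^{1/2}$, since duality exchanges parities. The left hand side is the number of self-dual triangular module structures on $A\oplus N\oplus A^\ast$, divided by $|\Aut N|\,|C^0(N,A)|\,|C^0_+|$.

Such a structure consists of $e\in Z^1(N,A)$ and a corner $f$, lying in a coset of $C^1_+$, such that $\partial f+e\cup e^\ast\in C^2_+$ vanishes. By Lemma \ref{lem-CY} and (\ref{eq-iota}), the characters of $C^2_+/\partial C^1_+$ are the functions $\Psi(\Tr(\theta,-))$ with $\theta$ a skew form. Since $|C^1_+|/(|C^0_+||C^2_+|)=Q^{\la A,A^\ast\ra/2}$, the left hand side equals
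$$\frac{Q^{\la A,A^\ast\ra/2}}{|\Aut N|}\sum_\theta\frac1{|C^0(N,A)|}\sum_{e\in Z^1(N,A)}\Psi(\Tr(\theta,e\cup e^\ast)).$$
Write $A=\ker\theta\oplus B$. The summand depends only on the $B$-component of $e$. The first component contributes $Q^{\la N,\ker\theta\ra}|\Hom(\ker\theta,N)|$ by Lemma \ref{lem-CY}. The second contributes $Q^{\la N,B\ra/2}$ by Lemma \ref{lem-Gauss}.
\end{proof}

\section{The Inversion Formula}\label{sec-inv}

\subsection{Statement}\hfill

Write $t^M$ for the monomial of the Jordan--H\"older class of $M$ over $\bar\FF_q$. Define $\tilde Z\in\tilde\cA$ and $Z\in\cA$ by
$$\tilde Z_w=\sum_M\frac{q_w^{-\la M,M\ra/2}}{|\Aut M|}t^M,\qquad Z_w=\sum_M\frac{q_w^{-\la M,M\ra/4}}{|\Aut M|}t^M.$$
The first sum is over modules over $\FF_{q^r}$ if $w=F^r$, and over hermitian modules over $\FF_{q^{2r}}$ if $w=F^rD$. The second is over self-dual modules over $\FF_{q^r}$ for the trivial involution. In each case we denote the summand by $\wt(M)$.

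Define $\cH\mathbf\Phi$ as in (\ref{eq-H}), with sequences $m_1\ge m_2\ge\cdots$ in $\NN[\cS]^w$ and factors $q_w^{-\la m_s,m_s\ra/2}\mathbf\Phi_w(m_s-m_{s+1})t^{m_s}$. Define $\cH\mathbf\Theta$ with $D$-invariant sequences and factors $q_w^{-\la m_s,m_s\ra/4}\mathbf\Theta^{(s)}_w(m_s-m_{s+1})t^{m_s}$. Here $(s)$ means $+$ for odd $s$ and $-$ for even $s$.

\begin{Thm}\label{thm-inv}
The following identities hold.
\begin{itemize}
\item[(i)] If $\eps_w=1$, then $\tilde Z_w\cdot(\cH\mathbf\Phi)_w=1$.
\item[(ii)] If $\eps_w=-1$, then $\tilde Z_w=(\cH\mathbf\Phi)_w\cdot\sum_m\tilde Z_{w^2}(m)t^{m+wm}$.
\item[(iii)] $Z=h(\tilde Z)\cdot\cH\mathbf\Theta$.
\end{itemize}
\end{Thm}

We may assume $r=1$. A simple $\Bbbk$-module $S$ is a Frobenius orbit in $\cS$, and $\mathrm{End}(S)$ is a field, of order $u_S$ say. For a semi-simple module $A=\bigoplus S^{m_S}$, put $\varphi(A)=\prod_S1/(u_S)_{m_S}$. Then $\mob(A)=\varphi(A)|\Aut A|$ is the M\"obius function of the lattice of submodules of $A$. We use two properties.
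\begin{itemize}
\item[(a)] For any module $M$, the sum $\sum_A\varphi(A)|\Inj(A,M)|$ is $1$ if $M=0$, and $0$ otherwise.
\item[(b)] The number of filtrations of $A=\bigoplus A_i$ with successive quotients $A_i$ is $\prod_i\varphi(A_i)/\varphi(A)$.
\end{itemize}
Put $i(A)=\sum_M\wt(M)|\Inj(A,M)|$. By (a), in each of the three cases we have
\begin{equation}\label{eq-mob}
\sum_A\varphi(A)i(A)=1.
\end{equation}

\subsection{Proof of (i)}\hfill

Embeddings of $A$ with cokernel $N$ have total mass $|\Ext^1(N,A)|/(|\Hom(N,A)||\Aut N|)$. Apply Lemma \ref{lem-CY}, and sort the maps $A\to N$ by their kernels. This gives
$$i(A)=Q^{-\la A,A\ra/2}t^A\sum_N\wt(N)|\Hom(A,N)|=Q^{-\la A,A\ra/2}t^A\sum_{A'\subset A}i(A/A').$$
Substitute this repeatedly in (\ref{eq-mob}). The process converges $t$-adically and leaves multiples of $i(0)=\tilde Z_w$. Since $\sum\varphi(A)t^A=\mathbf\Phi_w$, property (b) gives (i).\qed

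\subsection{Proof of (ii) and (iii)}\hfill

Let $Z'$ be the series of self-dual $\Bbbk$-modules. For a Jordan--H\"older class $a$ over $\Bbbk$, put $\bar a=a+a^\ast$. Let $\bar Z$ be the series of all $\Bbbk$-modules, with $t^a$ replaced by $t^{\bar a}$. For $\ast$-invariant classes put $(b,c)=\la b,c\ra/2$, and let $T_c$ be the ring automorphism $t^b\mapsto Q^{-(b,c)}t^b$.

Let $\Xi^\pm$ be the sum of $\varphi(A)t^A$ over semi-simple modules $A$ and non-degenerate forms of sign $\pm$ on $A$. This is the sum of $\mob(A)t^A/|\Aut(A,\theta)|$ over isometry classes. Such forms are forms on multiplicity spaces, of the types listed in \S\ref{ss-count}. By Lemma \ref{lem-groups}, the inverse $R^\pm$ of $\Xi^\pm$ is $\mathbf\Phi_{FD}$ in case (ii) and $\mathbf\Theta^\pm_F$ in case (iii). We must show that $Z'/\bar Z$ equals
$$\cH R:=\sum_{m_1\ge m_2\ge\cdots}\prod_sQ^{-(m_s,m_s)/2}R^{(s)}(m_s-m_{s+1})t^{m_s}.$$

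\emph{Step 1: a recursion.} An embedding of a semi-simple module $P$ in a self-dual module $M$ induces a symmetric form on $P$. Let $A$ be its radical. A complement of $A$ splits off orthogonally from $M$, and $A$ is isotropic in what remains. We apply Lemma \ref{lem-ext} and sort the maps $\ker\theta\to N$ by their kernels $A'$. Using $(\bar a,\bar a)=\la a,a\ra+\la a,a^\ast\ra$, we obtain
$$i(P)=\sum Q^{-(c,c)/2}t^c\,T_c\Big(Q^{-\la a,a\ra/2}t^{\bar a}\,T_b\,i(\ker\theta/A')\Big).$$
The sum is over the symmetric form on $P$, the skew form $\theta$ on its radical $A$, and $A'\subset\ker\theta$. The classes of $P/A$, $A$ and $A/\ker\theta$ are $c$, $a$ and $b$.

\emph{Step 2: iteration.} Substitute this repeatedly in (\ref{eq-mob}). Let $c_r,a_r,b_r$ be the classes at the $r$-th substitution, and let $v_r$ be that of $A'$. By (b), the finitely supported sequence $(c_r,b_r,v_r)_r$ occurs with coefficient $\prod_r\Xi^+(c_r)\Xi^-(b_r)\varphi(v_r)$. Put
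$$(f_1,f_2,f_3,\ldots)=(c_1,b_1,c_2,\ldots),\qquad E_s=\sum_{s'\ge s}f_{s'},\qquad\kappa_r=\sum_{r'\ge r}v_{r'}.$$
Then $a_r=\kappa_r+E_{2r}$ and $c_r=E_{2r-1}-E_{2r}$. Move all the operators $T$ to the right. The $r$-th substitution contributes the monomial $t^{\bar\kappa_r+E_{2r-1}+E_{2r}}$ and the power of $Q$ with exponent
\begin{align*}
&-\tfrac12(c_r,c_r)-(E_1-E_{2r-1},c_r)-\tfrac12\la a_r,a_r\ra-(E_1-E_{2r},\bar a_r)\\
&\qquad=-\tfrac12\la\kappa_r,\kappa_r\ra-(E_1,\bar\kappa_r)+\sum_{s=2r-1}^{2r}\big(\tfrac12(E_s,E_s)-(E_1,E_s)\big).
\end{align*}
By (i), the sum over the $v_r$ is $T_{E_1}(\bar Z^{-1})$. Therefore $\mathcal D(Z'/\bar Z)=1$, where
$$\mathcal D=\sum_{(f_s)}\Big(\prod_s\Xi^{(s)}(f_s)\,Q^{(E_s,E_s)/2-(E_1,E_s)}\,t^{E_s}\Big)T_{E_1}.$$

\emph{Step 3: solution.} The operator $\mathcal D-1$ raises degrees, so $\mathcal D$ is injective. It suffices to prove $\mathcal D(\cH R)=1$. Group the terms according to $N_s=E_s+m_s$. The monomial is $\prod t^{N_s}$, and the exponent of $Q$ is
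$$-\tfrac12\sum_s(N_s,N_s)-\sum_s\Big(f_s,\sum_{s'>s}N_{s'}\Big).$$
For fixed $(N_s)$, the sum over the $f_s$ therefore factorises. If $s$ is the last index with $N_s\ne0$, its factor is the coefficient of $t^{N_s}$ in $\Xi^{(s)}R^{(s)}=1$, which is zero. Only the constant term survives.\qed

\section{Computation of E-Polynomials}\label{sec-E}

\subsection{Specialisation}\hfill

We send $t^m$ to $x^{m^0}y^{m^1}$ in the components $F^r$ of $\tilde\cA$. We send it to $x^{m^0}$ in the components $F^rD$ and in $\cA$. Suppose that the components $F^r$ and $F^rD$ of $f\in\tilde\cA$ become $f^+(q^r;x,y)$ and $f^-(q^r;x)$. Separating odd and even $s$ in the definition of $\Exp$ gives
\begin{equation}\label{eq-spec}
(\Exp f)^+=\Exp f^+,\qquad(\Exp f)^-=\Exp_o(f^-)\Exp\big(\tfrac12f^+(q^2;x,x)\big).
\end{equation}
Moreover, $[f]$ becomes $\frac12\big(f^+(q;x,x)+f^-(q;x^2)\big)$.

\begin{Prop}\label{prop-stack}
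We have $(\Log\tilde Z)^+=L$ and $(\Log\tilde Z)^-=\frac{q+1}2\Lambda(q^2;x)$. The series $Z$ specialises to
$$K\Exp\big(\tfrac{q-1}4\psi_2\Lambda+\tfrac12L(q;x,x)\big).$$
\end{Prop}
\begin{proof}
\emph{Step 1: one chain.} We work in the ring of class functions on all the groups $\GL_r(Q)$, under parabolic induction. Let $u_r(\xi)$ be the characteristic function of the scalar $\xi\in\GL_r(Q)$, and put $U_\xi(z)=\sum_r(-z)^rQ^{\binom r2}u_r(\xi)$. By \S\ref{ss-char},
$$(U_\xi(z),\chi)=(-1)^n\prod_O(-1)^{|\lambda(O)|}s_{\lambda(O)}\Big[\frac{\eta_O(\xi)z^{|O|}}{1-Q^{|O|}}\Big],$$
where $\eta_O(\xi)z^{|O|}$ is treated as one variable. Thus pairing with $U_\xi(z)$ is a ring homomorphism, that is, $U_\xi(z)$ is group-like. Pairing with a product of such elements adds up the variables.

Omit $j$. Let $f_i(Y)$ be the number of chains starting at $V_i$ with $Y_i=Y$, divided by $\prod_{i'>i}|\GL_{d_{i'}}(Q)|$. Fix $a_i$ intertwining $Y_i$ and $Y_{i-1}$, with cokernel of dimension $r$ and kernel of dimension $s$. A suitable $b_i$ exists if and only if $Y_{i-1}=\xi_i$ on the cokernel and $Y_i=\xi_i$ on the kernel, and then there are $Q^{rs}$ of them. Hence
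$$f_{i-1}=\sum_{r-s=\mu_i}Q^{rs}u_r(\xi_i)\,u_s(\xi_i)^\perp f_i,$$
where $\perp$ denotes the adjoint of multiplication. Since $\binom{r-s}2+rs=\binom r2+\binom s2+s$, we get
\begin{align*}
\sum_df_0\prod_i(-x_i)^{\mu_i}Q^{\binom{\mu_i}2}&=\prod_i\big(U_{\xi_i}(x_i)U_{\xi_i}(Q/x_i)^\perp\big)\cdot1\\
&=\prod_{i<i'}\big(U_{\xi_i}(Q/x_i),U_{\xi_{i'}}(x_{i'})\big)\prod_iU_{\xi_i}(x_i).
\end{align*}
The pairing is $1$ if $\xi_i\ne\xi_{i'}$. Otherwise it is $\cE(x_{i'}/x_i;Q^{-1})$, by Lemma \ref{lem-groups}.

Multiply the term of $\chi$ in (\ref{eq-Frob}) by $Q^{-\la d,d\ra/2}x^d$ and sum over $d$. By the above and (\ref{eq-deg}), the result is
$$z_\chi(x)=\Exp\Big(\frac{Q\Delta}{Q-1}\Big)\prod_O\big(\psi_{|O|}\omega_{\lambda(O)}\big)^{\eta_O}.$$
Here $\omega_\lambda$ has parameter $Q$, and the superscript multiplies $x^{|O|d}$ by $\eta_O(\xi^d)$.

\emph{Step 2: all modules.} The double covering has genus $2g-1$ and $2k$ punctures. So the ordinary Frobenius formula gives $\tilde Z^+=\sum_\chi z_\chi(x)z_{\bar\chi}(y)$. Apart from the factors involving $\Delta$, this is $\prod_O\psi_{|O|}\Omega_\ast$, with $x^{|O|d}y^{|O|d'}$ multiplied by $\eta_O(\xi^d/\xi^{d'})$. The logarithm of this product is $\sum_r\frac1r\sum_\eta(\psi_r\Log\Omega_\ast)^\eta$, where $\eta$ runs over all characters of $\FF_{Q^r}^\ast$. By orthogonality, the inner sum is $(Q^r-1)\psi_rJ$. Hence $\tilde Z^+=\Exp L$.

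\emph{Step 3: self-dual modules.} The involution $\sigma$ sends $\eta$ to $\eta^{-1}$ if $Q=q$, and to $\eta^{-q}$ if $Q=q^2$. If $Q=q$, the fixed orbits are the two with $\eta^2=1$, and those of size $2r$ with $\eta^{q^r+1}=1$. If $Q=q^2$, they are those of odd size $r$ with $\eta^{q^r+1}=1$. All these characters are trivial on the squares of $\FF_q^\ast$, so a fixed orbit contributes $\psi_{|O|}\Omega_\bullet$. A pair of orbits contributes one of its two equal factors in $\tilde Z^+(Q;x,x)$. The count of self-dual modules is therefore
$$\tilde Z^+(Q;x,x)^{1/2}\prod_{O\text{ fixed}}\psi_{|O|}K(Q;x)^{1/2}.$$

Insert $\log K=\sum_{e\text{ odd}}\psi_e\Lambda/e$. For $Q=q$, the fixed orbits of size $2r$, with $r\mid s$ and $s/r$ odd, contain $q^s-1$ characters in total. So the product over $O$ is $K\exp\sum_s\frac{q^s-1}{4s}\psi_{2s}\Lambda$. For $Q=q^2$ and $s$ odd, the fixed orbits of size dividing $s$ contain $q^s+1$ characters. So the product is $\Exp_o\big(\frac{q+1}2\Lambda(q^2;x)\big)$. Compare with (\ref{eq-spec}).
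\end{proof}

\subsection{Proof of Theorem \ref{thm-E}}\hfill

By Lemma \ref{lem-points}, $\mathbf\Theta^+$ and $\mathbf\Theta^-$ have the same specialisation. Theorem \ref{thm-inv} and Proposition \ref{prop-stack} show that this specialisation is $\Theta$, and that $\mathbf\Phi^+=\Phi$ and $\mathbf\Phi^-=\Upsilon$. By (\ref{eq-spec}), $(\Log\mathbf\Phi)^-=W$.

By Lemma \ref{lem-points} and (\ref{eq-orbit}), the characteristic function of the rational points of $\bigsqcup\Ch_d$ is
$$\Pi^+\Exp[\mathbf S]=\mathbf\Theta^+\Exp[-\eps q\Log\mathbf\Phi].$$
Its specialisation is the series in Theorem \ref{thm-E}. The coefficient of $x^d$ is a rational function whose value is $|\Ch_d(\FF_q)|$ for every homomorphism $\cR\to\FF_q$. It takes integer values at infinitely many integers, so it is a polynomial. By Katz's theorem \cite[Appendix]{HRV}, a variety with such a counting polynomial has it as its E-polynomial.\qed

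\section{Intersection Cohomology}\label{sec-IC}

Fix $d=d(\cC)$. In this section, functions in $\cA$ are truncated to $m^0\le d$, and functions in $\tilde\cA$ to $m^0+m^1\le d$. We allow ourselves to invert finitely many elements of $\cR$ before choosing $\FF_q$.

\subsection{Constructible functions}\hfill

Let $\tilde\Ch$ be the coarse moduli space of modules, whose geometric points are the elements of $\NN[\cS]$. Direct sum and $h:\tilde\Ch\to\bigsqcup\Ch_d$ are finite morphisms. Indeed, in characteristic zero the map $X^H\ds Z_G(H)\to X\ds G$ is finite for a reductive subgroup $H$ \cite{Lun2}, and we take $H=\mathbb Z/2$ or $\mathbb G_m$.

Consider the Grothendieck groups of mixed $\ell$-adic complexes on $\bigsqcup\Ch_d$ and of $D$-equivariant ones on $\tilde\Ch$. Let $q$ be the class of $\bar{\mathbb Q}_\ell(-1)$, and let $\eps$ be the sign character of $D$. Tensor with $\mathbb Q$ and invert all $q^s-1$. The traces of the elements $w$ embed these groups in $\cA$ and $\tilde\cA$, and we call their elements \emph{constructible}.

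Products, $\Exp$ and $[\ ]$ are induced by external products, finite direct images and invariants under finite groups. So they preserve constructibility and commute with Verdier duality $\DD$. We have $\DD q=q^{-1}$ and $\DD\eps=\eps$. If $\pi:\Rep_d\to\Ch_d$ is the quotient map, then on $\Ch_d$,
\begin{equation}\label{eq-Zsheaf}
Z=q^{-\la d,d\ra/2}\,\pi_!\bar{\mathbb Q}_\ell\,/\,R\Gamma_c(G_d).
\end{equation}
So $Z$ is constructible, and likewise $\tilde Z$. We shall compute their duals with the help of a quiver.

\subsection{A quiver}\label{ss-quiver}\hfill

Choose a total order on the set $\Gamma$. Put $\mathsf a(d',d'')=\la d',d''\ra$, $\la d',d'\ra/2$ or $0$, according as $d'$ precedes, equals or follows $d''$. By Lemma \ref{lem-simple}, the integer $\mathsf a(S^0,S'^0)$ is non-negative, except that it is $-1$ when $S=S'$ is an even torsion module.

Define a quiver with vertex set $\cS$. Outside the exception just mentioned, it has $\mathsf a(S^0,S'^0)$ arrows $S\to S'$, and a mirror arrow $DS'\to DS$ for each of them. It has one more loop at each non-torsion vertex. A self-dual representation $(V_S)$ carries perfect pairings between $V_S$ and $V_{DS}$, alternating if $S$ is skew and symmetric otherwise. Mirror arrows are required to be adjoint, and the additional loops skew-adjoint. These are the self-dual objects for a duality on representations, as in \cite{You}.

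Self-dual representations of dimension vector $m$ form the quotient of a vector space $N_m$ by the isometry group $G_m$, with Lie algebra $\mathfrak g_m$. As virtual representations,
\begin{equation}\label{eq-N}
N_m-\mathfrak g_m=\sum_{S,S'}\mathsf a(S^0,S'^0)\Hom(V_S,V_{S'}).
\end{equation}

The permutation $F$ acts on the quiver, so it defines a twisted form of the representation category over $\FF_u$, for any odd prime power $u$. Count pairs $(V,\zeta)$, with $\zeta\in\mathrm{Lie}\Aut V$, with weight $t^{\dim V}/|\Aut V|$. Ordinary and hermitian representations give a counting function $\tilde{\mathsf T}$, and self-dual ones give $\mathsf T$, with $u$ in place of $q$. Define $\tilde{\mathsf H}$ and $\mathsf H$ by requiring $\zeta$ to be nilpotent.

Note that the formulas defining $\cH\mathbf\Phi$ and $\cH\mathbf\Theta$ make sense when $q$ is an indeterminate. Their value at $(w,m)$ is a rational function of $q_w$. It depends only on $\eps_w$, on the dimension vectors, multiplicities and signs of the constituents of $m$, and on the way $w$ and $D$ permute them. The same holds for all functions derived from them below.

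\begin{Lem}\label{lem-Hua}
The functions $\tilde{\mathsf H}$ and $\mathsf H$ are the values of $\cH\mathbf\Phi$ and $\cH\mathbf\Theta$ at $q=1/u$. There are counting functions $\mathsf A$ and $\mathsf B$, whose values are polynomials in $u$, such that
$$\tilde{\mathsf H}=\Exp\frac{\mathsf A}{u-\eps},\quad\tilde{\mathsf T}=\Exp\frac{u\mathsf A}{u-\eps},\quad\mathsf H=\mathsf B\Exp\Big[\frac{\mathsf A}{u-\eps}\Big],\quad\mathsf T=\mathsf B\Exp\Big[\frac{u\mathsf A}{u-\eps}\Big].$$
\end{Lem}
\begin{proof}
We count in two ways, as in \cite{Hua}. First fix a nilpotent $\zeta\in\mathfrak g_m$, and let $m_s$ be the dimension vector of $\ker\zeta^s/\ker\zeta^{s-1}$. The pair formed by the space and $\zeta$ is classified by forms of sign $(-1)^{s-1}$ on spaces of dimension vectors $m_s-m_{s+1}$. The product of their isometry groups is the reductive part of the centraliser $G_m^\zeta$. By (\ref{eq-N}),
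$$\dim N_m^\zeta-\dim\mathfrak g_m^\zeta=\sum_s\la m_s,m_s\ra/4.$$
Summing $|N_m^\zeta|/|G_m^\zeta|$ with Lemma \ref{lem-groups} gives $\cH\mathbf\Theta$ at $q=1/u$. The same computation applies to $\tilde{\mathsf H}$, where the mirror arrows double the exponent.

Next fix $V$. We use the Krull--Schmidt theorem and the reduction of forms modulo the radical \cite{QSS}. They classify $V$ by forms on the multiplicity spaces of its indecomposable summands, and the reductive part of $\Aut V$ is the product of the corresponding groups in Lemma \ref{lem-groups}. The unipotent radical cancels from the count. The Lie algebra of a classical group $H$ has $u^{\dim H-\mathrm{rk}H}$ nilpotent elements. Now apply Lemma \ref{lem-groups} and (\ref{eq-orbit}) to the set of indecomposable representations over $\bar\FF_u$. This gives the four formulas, where $\mathsf A$ counts indecomposables and $\mathsf B$ counts sums of distinct symmetric indecomposables. Their values are integers, and are rational functions of $u$ by the first count. So they are polynomials.
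\end{proof}

Let $P$ and $B$ be the values of $\mathsf A$ and $\mathsf B$ at $u=1/q$. Since $1/(q^{-1}-\eps)=-\eps q/(q-\eps)$, Theorem \ref{thm-inv} becomes
\begin{equation}\label{eq-BPS}
\tilde Z=\Exp\frac{qP}{q-\eps},\qquad Z=B\Exp\Big[\frac{qP}{q-\eps}\Big].
\end{equation}
For $\eps_w=-1$, the factor involving $\tilde Z_{w^2}$ in (ii) changes the sign of the terms of $\log(\cH\mathbf\Phi)_w$ with $s$ even, as required. In particular, $P$ and $B$ are constructible.

\subsection{Local structure and duality}\hfill

Let $\mu:T^\ast N_m\to\mathfrak g_m^\ast$ be the moment map.

\begin{Lem}\label{lem-local}
Let $M$ be a semi-simple self-dual module over $\FF_{q^r}$, of class $m$ with $m^0=d'\le d$. Give $G_m=\Aut M$ and $N_m$ the corresponding rational structures. The quotient maps
$$\Rep_{d'}\to\Ch_{d'}\qquad\text{and}\qquad G_{d'}\times^{G_m}\mu^{-1}(0)\to\mu^{-1}(0)\ds G_m$$
are isomorphic over a common \'etale neighbourhood of $m$ and $0$ with residue field $\FF_{q^r}$. The same holds for ordinary and hermitian modules, with the corresponding representation spaces of the quiver.
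\end{Lem}
\begin{proof}
First work over any field of characteristic zero. The variety $\Rep_{d'}$ is a central fibre of the group-valued moment map of a smooth affine quasi-Hamiltonian variety. This variety is the fusion of doubles \cite{AMM}, one of them twisted \cite{BY}, and of the spaces of pairs $(a,b)$ of \cite{VdB}. Normalise the central value to be $1$. On the formal neighbourhood of $M$, the logarithm $\nu$ of this moment map is an ordinary moment map for a symplectic form \cite[\S3]{AMM}.

Take a Luna slice at $M$ \cite{Lun1}. The image of $d\nu$ is $\mathfrak g_m^\perp$, and its kernel is the symplectic orthogonal of the orbit. So the condition $\nu\in\mathfrak g_m$ defines a smooth symplectic formal subscheme of the slice, with moment map $\nu$. Let $\mathcal V$ be its tangent space. The equivariant formal Darboux theorem identifies $\nu$ with the quadratic moment map of $\mathcal V$. Artin approximation over the quotients then gives the statement, with $\mathcal V$ in place of $T^\ast N_m$.

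Apply this at the generic points of the constructible set of semi-simple modules, and spread out. By noetherian induction it holds at all semi-simple points, after localising $\cR$. Ordinary modules are treated in the same way. For hermitian modules we use restriction of scalars along $\sqrt\tau$, with $\tau$ an additional invertible parameter.

It remains to identify $\mathcal V$ over $\FF_{q^r}$. We may assume that the characteristic is large, so that all representations concerned are semi-simple. The part of the complex $C^\bullet(M,M)$ fixed by duality gives
$$\mathcal V-2\mathfrak g_m=\sum_{S,S'}\la S^0,S'^0\ra\Hom(V_S,V_{S'}).$$
So $\mathcal V\cong T^\ast N_m$ as representations, by (\ref{eq-N}). Over a finite field, alternating and hermitian forms are determined by their rank. Hence we need only compare the quadratic forms on the multiplicity spaces of the symplectic irreducible constituents.

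These constituents are the $V_S\otimes V_{S'}$ with $S$ symmetric and $S'$ skew; there are none for ordinary or hermitian modules. In $T^\ast N_m$ the forms are hyperbolic. In $\mathcal V$ the multiplicity space is $\Ext^1(S,S')$, over the field of definition of $S$ and $S'$. Its form is a multiple of $H_\theta$, because the moment map is the quadratic part of the defect. It is hyperbolic by Lemma \ref{lem-Gauss}.
\end{proof}

\begin{Prop}\label{prop-dual}
We have $\DD P=P$ and $\DD B=B$.
\end{Prop}
\begin{proof}
For a $\mathbb G_m$-equivariant complex on a cone, the costalk at the vertex is the cohomology with compact support. By Lemma \ref{lem-local} and (\ref{eq-Zsheaf}), the trace of $w$ on the costalk of $Z$ at $m$ is therefore $q_w^{-\la m,m\ra/4}$ times the mass of the groupoid of rational points of $[\mu^{-1}(0)/G_m]$.

The fibre of $\mu^{-1}(0)$ over $V\in N_m$ is a vector space of dimension $\la m,m\ra/4+\dim\Aut V$. So this trace is $\mathsf T_w(m)$ at $u=q$. The same holds for all powers of $w$. After multiplication by the order of $G_{d'}$, these traces are polynomials in $q_w^s$ with coefficients periodic in $s$. Thus the virtual eigenvalues of $w$ are roots of unity times powers of $q_w$.

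The stalk of $\DD Z$ is dual to the costalk of $Z$, and the coefficients are rational. It follows that $\DD Z$ is the value of $\mathsf T$ at $u=1/q$. In the same way, $\DD\tilde Z$ is the value of $\tilde{\mathsf T}$; here $F^rD$ is the Frobenius of the form parametrising hermitian modules. So
$$\DD\tilde Z=\Exp\frac P{1-\eps q},\qquad\DD Z=B\Exp\Big[\frac P{1-\eps q}\Big].$$
Compare this with the dual of (\ref{eq-BPS}).
\end{proof}

Our candidate for the intersection complex is
\begin{equation}\label{eq-I}
I:=B\Exp[-\eps P]=\cH\mathbf\Theta\cdot\Exp\Big[\frac P{q-\eps}\Big].
\end{equation}
By the first expression, $I$ is self-dual and its values are polynomials in $q_w^{-1}$. The second expression will bound their degrees.

\subsection{Degree estimates}\hfill

The dimension vectors of the even torsion modules are the simple roots of a product of root systems of type $A$, with Cartan form $-\la\ ,\ \ra$ and Weyl vector $\rho$. A dominant $d'\in\Gamma$ defines the dominant weight $\la d',-\ra$. Let $\nu_1\ge\nu_2\ge\cdots$ be dominant weights, decreasing in each coordinate and eventually zero, and put $\nu=\sum\nu_s$. Consider
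$$\mathcal N_{(\nu_s)}=\sum_{\tau_1\ge\tau_2\ge\cdots}\prod_s\frac{u^{\la\tau_s,\tau_s\ra/2+\nu_s(\tau_s)}z^{\tau_s}}{\prod_i(u^{-1})_{\tau_{s,i}-\tau_{s+1,i}}},$$
where the $\tau_s$ are sums of simple roots, with coordinates $\tau_{s,i}$.

\begin{Lem}\label{lem-torsion}
The coefficients of $\mathcal N_{(\nu_s)}$ are regular at $u=0$. The coefficient of $z^\tau$ vanishes at $u=0$ if $\tau\ne0$ and $\nu-\tau$ is dominant.
\end{Lem}
\begin{proof}
By Hua's formula, $\mathcal N_0=\Exp\sum_{\alpha>0}z^\alpha/(u-1)$, whose value at $u=0$ is $\prod_{\alpha>0}(1-z^\alpha)$. Suppose first that $\nu_2=0$. By \cite[Theorem 1]{Hau}, the coefficient of $z^\tau$ in $\mathcal N_{(\nu_s)}/\mathcal N_0$ is a polynomial whose constant term is the middle Betti number of a Nakajima quiver variety. By Nakajima's theorem, recalled there, this is the multiplicity of $\nu-\tau$ in the irreducible representation of highest weight $\nu$.

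We show that the same holds in general. Let $E_i$ be a space over $\FF_u$ with a unipotent automorphism $\gamma$ having $\nu_{s,i}$ Jordan blocks of size at least $s$. As in Lemma \ref{lem-Hua}, $\mathcal N_{(\nu_s)}$ counts the triples $(V,f,\phi)$ with weight $1/|\Aut V|$. Here $V$ is a representation of the type $A$ quiver, $f=(f_i:E_i\to V_i)$, and $\phi\in\Aut V$ is unipotent with $\phi f=f\gamma$.

View $(V,f)$ as a representation of a quiver with one more vertex, of dimension one. Write it as $(V',f)\oplus V''$ with $(V',f)$ indecomposable. An element $\phi$ exists if and only if $(V',f)\cong(V',f\gamma)$. In that case a power of an isomorphism provides a unipotent solution $\phi_0$ that is the identity on $V''$. The solutions are the unipotent elements of $\phi_0\Aut(V,f)$. The reductive quotient of $\Aut(V,f)$ is that of $\Aut V''$, and $\phi_0$ centralises it. So the proportion of unipotent elements in this coset is the same as in $\Aut V''$.

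Thus $\mathcal N_{(\nu_s)}/\mathcal N_0$ counts the isomorphism classes $(V',f)$ fixed by $\gamma$, and its coefficients are polynomials. If $u$ is prime, the order of $\gamma$ is a power of $u$, so these numbers are congruent modulo $u$ to those for $\gamma=1$. The constant terms are therefore those of the sequence $(\nu,0,\ldots)$.

By Weyl's character formula, the value of $\mathcal N_{(\nu_s)}$ at $u=0$ is $\sum_\pi\mathrm{sgn}(\pi)z^{\nu+\rho-\pi(\nu+\rho)}$. The weight $\pi(\nu+\rho)-\rho$ is dominant only for $\pi=1$.
\end{proof}

Put
$$\tilde\delta(m)=\sum_{S\in\supp m}(\la S,S\ra+2),\qquad\delta(m)=\sum_{S\in\supp m}\tfrac12\la S,S\ra+\#\{S\in\supp m\mid S\ne DS\}.$$
Torsion modules contribute zero. Both functions are subadditive, and $\delta(m+Dm)\le\tilde\delta(m)$.

Stratify $\Ch_d$ by the dimension vectors, multiplicities and behaviour under $D$ of the constituents. By Lemma \ref{lem-CY}, a simple module $S$ moves in a family of dimension at most $\la S,S\ra+2$. A symmetric simple module has no non-zero skew form and has stabiliser $\pm1$. So the simple locus of $\Ch_{d'}$ is smooth of dimension $\la d',d'\ra$. It follows that the stratum of $m$ has dimension at most $\delta(m)$.

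For non-torsion simple modules of ranks $n$ and $n'$, we have
\begin{equation}\label{eq-pos}
\la S^0,S'^0\ra=(2g-2)nn'+\sum_j\Big(nn'-\sum_i\mu_{j,i}\mu'_{j,i}\Big)\ge0.
\end{equation}
Equality means that $g=1$ and that each $Y_{j,0}$ acts on the two even parts by the same scalar.

\begin{Prop}\label{prop-bound}
Suppose that $\cC$ is not exceptional, and let $m\in\Ch_d$ be non-simple. Then $\deg_{q_w}I_w(m)<-\delta(m)/2$ and $\delta(m)<\la d,d\ra$. Moreover, the simple locus is dense in $\Ch_d$.
\end{Prop}
\begin{proof}
Call $f\in\cA$ \emph{small} if $\deg_{q_w}f_w(m)\le-\delta(m)/2$ for all $w$ and $m$. Define smallness in $\tilde\cA$ with $\tilde\delta$. It is preserved by products, $\Exp$, $\Log$ and $[\ ]$.

In $\cH\mathbf\Theta$, fix the non-torsion parts $m'_s$ of the $m_s$. The sum over the torsion parts is $\mathcal N_{(\nu_s)}$ at $u=q_w^{-1}$, with $\nu_s=\la m_s'^0,-\ra$. Its coefficients have degree at most $0$ in $q_w$. By the product formula in \S\ref{ss-count}, the remaining factor has degree at most
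\begin{equation}\label{eq-term}
-\tfrac12\sum_s\la m_s'^0,m_s'^0\ra-\tfrac12\#\{S\in\supp m'_1\mid S\ne DS\}.
\end{equation}
By (\ref{eq-pos}), this is at most $-\delta(m)/2$. So $\cH\mathbf\Theta$ is small, and similarly $\cH\mathbf\Phi$ is small. Hence so are $P=(q^{-1}-\eps)\Log\cH\mathbf\Phi$ and $Z$. All non-constant terms of the last factor in (\ref{eq-I}) then satisfy the strict bound.

It remains to obtain the strict bound for $\cH\mathbf\Theta$ at $m$. If $m$ has a torsion constituent, it follows from Lemma \ref{lem-torsion}, since $d$ is dominant. Otherwise, (\ref{eq-term}) equals $-\delta(m)/2$ only if (\ref{eq-pos}) vanishes for any two distinct constituents, and for any repeated constituent with itself. As $m$ is not simple, this forces $g=1$ and all $C_j$ central.

For the second inequality, let $S_1,\ldots,S_r$ be the non-torsion constituents of $m$, with repetition. Their sum has monodromy in classes $C'_j\subset\bar C_j$, and
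$$\la d,d\ra-\delta(m)\ge\sum_j(\dim C_j-\dim C'_j)+2\sum_{i<i'}\la S_i^0,S_{i'}^0\ra-\#\{i\mid S_i\ne DS_i\}.$$
The last number is at most $2\lfloor r/2\rfloor$.

Suppose that $g=1$ and all $C'_j$ are central. Then $\sum\dim C_j\ge\max(4,2n-2)>2\lfloor n/2\rfloor$, since $\cC$ is not exceptional, and we are done. Otherwise the pairs with $\la S_i^0,S_{i'}^0\ra>0$ form a connected graph, so the middle term is at least $2(r-1)$. The right hand side is then positive unless $\cC'=\cC$, $r=2$, $S_2=DS_1$ and $\la S_1^0,S_1^1\ra=1$. Each non-zero summand of (\ref{eq-pos}) is here at least the rank of $S_1$. So $S_1$ has rank one, and $S_1^0$ and $S_1^1$ have different eigenvalues at exactly one puncture. This contradicts the relation $\xi^{S_1^0}=\xi^{S_1^1}$, obtained by taking determinants.

Finally, since $Z$ is small, counting points shows that the inverse image in $\Rep_d$ of the stratum of $m$ has dimension at most $\dim G_d+(\la d,d\ra+\delta(m))/2$. Counting equations shows that every component of $\Rep_d$ has dimension at least $\dim G_d+\la d,d\ra$. So every component meets the simple locus.
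\end{proof}

\subsection{Proof of Theorem \ref{thm-IE}}\hfill

The assertion on the dimension follows from Proposition \ref{prop-bound}. Let $\mathrm{IC}$ be the intersection complex of $\Ch_d$, normalised to be perverse and self-dual. It is pure of weight $0$ \cite{BBD}. By (\ref{eq-I}), $I$ and $\mathrm{IC}$ both have trace $q_w^{-\la d,d\ra/2}$ on the simple locus.

On any other stratum, $I_w(m)=\sum_ic_i(w)q_w^{-i}$ is a finite sum. Here $c_i$ is a rational class function on the Galois group of the covering that labels the constituents of $m$. This group is a product of symmetric and hyperoctahedral groups, so $c_i$ is a rational combination of characters. Thus $I$ is a rational combination of classes of complexes, with no denominators $q^s-1$. By Proposition \ref{prop-bound}, its weights on this stratum are less than $-\delta(m)$.

Suppose that the self-dual class $I-\mathrm{IC}$ is not zero. Expand it in simple perverse sheaves, and let $Y$ be maximal among their supports. The generic point of $Y$ is not simple. On a dense open subset of $Y$, the class is a non-zero combination of pure irreducible local systems. By self-duality, their weights are symmetric about $-\dim Y$. But the weights of $I$ there are less than $-\dim Y$. So are those of $\mathrm{IC}$, by purity and the support condition. This contradiction proves that $I=\mathrm{IC}$.

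Now specialise. By (\ref{eq-BPS}) and (\ref{eq-I}),
$$I=Z\Exp\Big[-\Big(1+\frac{\eps q-1}q\Big)\Log\tilde Z\Big].$$
By Proposition \ref{prop-stack}, this becomes
$$K\Exp\Big(\frac{q-1}4\psi_2\Lambda+\frac12L(x,x)-\frac{2-q^{-1}}2L(x,x)+\frac{q+1}{4q}\psi_2\Lambda\Big),$$
which is the series in Theorem \ref{thm-IE}. So the right hand side of the theorem, evaluated at $q^r$, is the trace of $F^r$ on $IH^\ast_c(\Ch_d)$ for all $r\ge1$. It is therefore the polynomial recording the Frobenius weights.

After localising $\cR$, these weights agree with those of the complex variety. Indeed, intersection cohomology, with its weight filtration, is a subquotient of the cohomology of a resolution, defined by the perverse filtration and the decomposition by supports \cite{dC}. This subquotient and the weight filtration of the resolution are compatible with generic specialisation \cite{BBD,Del}.\qed

\section{Examples}\label{sec-ex}

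\subsection{Closed surfaces in rank two}\hfill

Let $k=0$ and $n=2$, and put $e=2g-2$. Theorem \ref{thm-E}, and Theorem \ref{thm-IE} for $g\ge2$, give
\begin{align*}
\frac{E}{(q-1)^e}&=2(q^2-1)^e(q^e+1)-2q^e+\frac{q^e(q-1)}2\big((q+1)^e-(q-1)^e\big)\\
&\qquad+\frac q2\big((q+1)^{e+1}+(q-1)^{e+1}\big),\\
\frac{IE}{(q-1)^e}&=2(q^2-1)^e(q^e+1)+\frac{q^{e-1}}2\big((q^2+1)(q+1)^e-(q-1)^{e+2}\big).
\end{align*}
Both can be checked independently. As in \cite[\S7]{Shu}, the variety is the disjoint union of the quotients of $M_\pm\times(\mathbb C^\ast)^e$ by a subgroup of index two in $\{\pm1\}^{2g}$. Here $M_\pm$ is the $\mathrm{SL}_2$-character variety with $\prod[A_i,B_i]=\pm1$. So one adds the polynomials of $M_+$ and $M_-$, after replacing $2^{2g}$ by $2$. The formulas of \cite{MM} and \cite{Mau} then give the two expressions above.

\subsection{The exceptional cases}\label{ss-exc}\hfill

Suppose that $g=1$ and all $C_j$ are central. The simple modules have rank one and form a torus $(\mathbb C^\ast)^2$. By Lemma \ref{lem-points}, $\Ch_{\bar\cC}$ is homeomorphic to a disjoint union of symmetric powers of $(\mathbb C^\ast)^2/D$.

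In the remaining case, $n=2$ and there is one non-central class, which we may assume to be regular unipotent. In trace coordinates, $\Ch_{\bar\cC}$ is the disjoint union of the surfaces $a^2+b^2+c^2-abc=4$ and $a^2+b^2+c^2-abc=0$, each divided by $(a,b,c)\mapsto(-a,b,-c)$. Their E-polynomials are $q^2+1$ and $q^2+q+1$, and Theorem \ref{thm-E} indeed gives $2q^2+q+2$. The first surface contains no simple module, and the expression in Theorem \ref{thm-IE} is only $q^2+q+1$.

In both cases the variety is locally a finite quotient of a manifold, so $IE=E$.

\end{document}
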